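\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\def\mbN{\mathbb{N}}
\def\mbC{\mathbb{C}}
\def\mbE{\mathbb{E}}
\def\mcC{\mathcal{C}}
\def\mcD{\mathcal{D}}
\def\mcS{\mathcal{S}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Norm approximation of infinite doubly stochastic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
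We study Birkhoff's Problem 111, on extending the Birkhoff--von Neumann theorem to infinite matrices, for operator norms.

We prove that every doubly substochastic matrix, as an operator on $\ell^2$, lies within $19/\sqrt{k}$ of an average of $k$ permutation matrices. The rate is optimal. It follows that the norm-closed convex hull of the permutation matrices on $\ell^p$, $1<p<\infty$, is the set of all doubly substochastic matrices.

We also determine this closed convex hull on every symmetric sequence space. It contains all doubly stochastic matrices exactly when both Boyd indices are non-trivial. The proofs combine an idea of Hanson and Ibarluc\'ia, for approximating injections by bijections, with the solution of the Kadison--Singer problem.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper $\mcD$ denotes the set of \emph{doubly stochastic} $\mbN\times\mbN$ matrices: those with non-negative entries in which every row and every column has sum $1$. If the sums are only required to be at most $1$, we get the set $\mcS$ of \emph{doubly substochastic} matrices. We write $\mcC$ for the convex hull of the permutation matrices. For finite matrices, the Birkhoff--von Neumann theorem says that $\mcC=\mcD$. For infinite matrices this is false, and Problem~111 of Birkhoff's \emph{Lattice theory} \cite{Bir48} asks for a version that remains true.

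The answer depends on the topology. Isbell \cite{Isb55} showed that $\mcC$ is not dense in $\mcD$ for the norm given by the supremum of the absolute row and column sums. Rattray and Peck \cite{RP55} and Kendall \cite{Ken60} found weak topologies in which the closure of $\mcC$ is $\mcD$, and Kendall showed that the closure for entrywise convergence is $\mcS$. See also R\'ev\'esz \cite{Rev62} and Safarov \cite{Saf05}. More recently, Gould \cite{Gou24} examined the standard topologies on the bounded operators on $\ell^2$. He showed that the closure of $\mcC$ is never $\mcD$, and that it is $\mcS$ for the locally convex topologies that refine entrywise convergence and whose continuous functionals are normal.

None of these positive results gives an approximation that is uniform over the unit ball. To our knowledge, they leave open the following form of Birkhoff's problem.

\begin{problem}
Is every doubly stochastic matrix a limit of elements of $\mcC$ in the operator norm of $\ell^2$? What is the norm closure of $\mcC$ on $\ell^p$, or on a general symmetric sequence space?
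\end{problem}

We answer both questions. Our starting point comes from continuous model theory. In their work on pairs of randomizations, Hanson and Ibarluc\'ia \cite[Prop.~3.6]{HI22} proved that for every injection $\tau$ of a set into itself and every $k$ there are $k$ bijections such that, at each point, at most one of them differs from $\tau$. They cut the infinite forward orbits of $\tau$, at different places for different bijections. This removes the index obstruction, and the cost is spread so thinly that it vanishes \emph{uniformly} in the average. In matrix terms, they show that the matrix of $\tau$ is in the norm closure of $\mcC$ on $\ell^1$. We extend their idea from an injection to an arbitrary bipartite multigraph of bounded degree (Lemma~\ref{l:completion}).

There is one obstruction to approximation. Say that the columns of $A\in\mcS$ are \emph{tight} if for every $\epsilon>0$ there is $r$ such that all but finitely many columns have $r$ entries adding up to at least $1-\epsilon$. Say that they are \emph{uniformly tight} if no exceptions are needed, and use the same terms for rows. Let $p_E\leq q_E$ be the Boyd indices of a symmetric sequence space $E$, recalled in \textsection\ref{ss:spaces}; for $E=\ell^p$ both equal $p$. Section~\ref{s:obstructions} contains the following.

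\begin{theorem*}
Suppose $A$ is in the norm closure of $\mcC$ on $E$. If $p_E=1$, the columns of $A$ are tight. If $q_E=\infty$, the rows of $A$ are tight.
\end{theorem*}

The standard example is the block diagonal matrix $J\in\mcD$ whose $m$-th block has size $m$ and all entries equal to $1/m$. It has distance at least $1$ from $\mcC$ whenever $p_E=1$ or $q_E=\infty$. On $\ell^2$, approximating $J$ by an average of $k$ permutation matrices amounts to constructing expanders of degree $k$, so this is possible. In Section~\ref{s:positive} we show that the same can be done for every matrix in $\mcS$.

\begin{theorem*}
For every $A\in\mcS$ and $k\geq1$ there are permutation matrices $P_1,\dots,P_k$ such that
\[
\Big\|A-\frac1k\sum_{s=1}^kP_s\Big\|_{\ell^p\to\ell^p}\leq 19\,k^{-\min(1/p,\,1-1/p)}\qquad\text{for all }1<p<\infty.
\]
The exponent is optimal for every $p$. In particular, the norm closure of $\mcC$ on $\ell^p$ is $\mcS$.
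\end{theorem*}

We then prove that tightness is the only obstruction, in every space.

\begin{theorem*}
Let $E$ be a symmetric sequence space whose norm is equivalent neither to that of $\ell^1$ nor to that of $\ell^\infty$. The norm closure of $\mcC$ on $E$ consists of the matrices in $\mcS$ that have tight columns if $p_E=1$, and tight rows if $q_E=\infty$. On $\ell^1$ (resp.\ $\ell^\infty$) it consists of the matrices in $\mcS$ with uniformly tight columns (resp.\ rows).
\end{theorem*}

The second ingredient is a theorem of Kyng, Luh and Song \cite{KLS20}, which refines the solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava \cite{MSS15}. We use it to replace $A$ by a multigraph of bounded degree. Applying such theorems to the edges of a finite graph is a standard technique of spectral sparsification, and our rounding step (Lemma~\ref{l:rounding}) is close to the additive sparsifiers of Bansal, Svensson and Trevisan \cite{BST19}; see also \cite{LWZ25} for sparsifiers that preserve degrees. The endpoint cases $\ell^1$ and $\ell^\infty$ do not need this ingredient, and parts of them may be known to experts.

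On a non-atomic measure space the analogous statement fails (Proposition~\ref{p:nonatomic}), and we do not know the norm closure in that case.

\section{Preliminaries}

We write $\mbN=\{1,2,\dots\}$. Scalars are complex, and matrices are indexed by $\mbN\times\mbN$ unless stated otherwise.

\subsection{Matrices and multigraphs}

A \emph{line} of a matrix $A=(a_{ij})$ is a row $A_i$ or a column $A^j$. We write $|A|$ for the matrix $(|a_{ij}|)$, and $A\circ B$ for the entrywise product. The operator norm on $\ell^p$ is $\|A\|_p$. Thus $\|A\|_1$ is the supremum of the column sums of $|A|$, and $\|A\|_\infty$ is the supremum of its row sums. By the Riesz--Thorin theorem,
\begin{equation}\label{eq:RT}
\|A\|_2\leq\big(\|A\|_1\|A\|_\infty\big)^{1/2}
\quad\text{and}\quad
\|A\|_p\leq\max\big(\|A\|_1,\|A\|_\infty\big)^{1-\theta}\,\|A\|_2^{\theta},
\end{equation}
where $\theta=2\min(1/p,1-1/p)$. Let $\mcC_k$ be the set of convex combinations of at most $k$ permutation matrices. An element of $\mcC_k$ has at most $k$ non-zero entries in each line.

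\begin{defin}
A matrix with non-negative integer entries is \emph{$k$-bounded} if all its line sums are at most $k$, and \emph{$k$-regular} if they all equal $k$. The \emph{deficiency} of a line of a $k$-bounded matrix is $k$ minus its sum. A line is \emph{deficient} if its deficiency is positive.
\end{defin}

These matrices are the bipartite multigraphs of degree at most $k$. We will use K\H{o}nig's edge colouring theorem in the following form.

\begin{theorem}[\cite{Kon16}]\label{t:konig}
A finite or infinite $k$-bounded matrix is a sum of $k$ matrices that are $1$-bounded. A $k$-regular matrix is a sum of $k$ permutation matrices.
\end{theorem}

The infinite case of the first assertion follows from the finite case by compactness. The second assertion follows from the first, since $k$ numbers in $\{0,1\}$ with sum $k$ are all equal to $1$.

For a line $L$ of a matrix $A\in\mcS$, put
\[
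\delta_r(L)\coloneqq1-(\text{sum of the $r$ largest entries of $L$}).
\]
This is non-increasing in $r$. The columns of $A$ are tight if and only if $\lim_r\limsup_j\delta_r(A^j)=0$, and uniformly tight if and only if $\lim_r\sup_j\delta_r(A^j)=0$.

\subsection{Symmetric sequence spaces}\label{ss:spaces}

Let $c_{00}$ be the space of finitely supported sequences, with unit vectors $e_j$. Consider a norm on $c_{00}$ with $\|e_1\|=1$ that is invariant under permuting the coordinates and multiplying them by scalars of modulus one. Extend it to all sequences by $\|x\|=\sup_n\|x\one_{[1,n]}\|$. By a \emph{symmetric sequence space} we mean the space $E$ of sequences of finite norm. For a matrix $T$ we put
\[
\|T\|_E\coloneqq\sup\{\|Tx\|:x\in c_{00},\ \|x\|\leq1\}.
\]
If $\|T\|_1$ and $\|T\|_\infty$ are finite, this is the operator norm of $T$ both on $E$ and on the closure of $c_{00}$ in $E$. Every entry of $T$ has modulus at most $\|T\|_E$. Since $\mcS$ is closed under entrywise limits, the norm closure of $\mcC$ on $E$ is contained in $\mcS$.

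For $x\in c_0$, let $x^*$ be the sequence of the largest, second largest, \dots\ moduli of the entries of $x$. Write $x\prec y$ if $\sum_{i\leq t}x_i^*\leq\sum_{i\leq t}y_i^*$ for all $t$. We use freely the dominance principle: $x\prec y$ implies $\|x\|\leq\|y\|$. See \cite[Ch.~IV]{Bha97} for finite sequences; the general case follows by truncation. In particular, the norm does not increase if we decrease the moduli of the entries, or replace some of the entries by their mean.

Let $D_m$ be the operator that repeats each entry of a sequence $m$ times, and put
\[
u_m\coloneqq\sup_{0\neq x\in c_{00}}\frac{\|D_mx\|}{\|x\|},\qquad
l_m\coloneqq\inf_{0\neq x\in c_{00}}\frac{\|D_mx\|}{\|x\|}.
\]
Then $1\leq l_m\leq u_m\leq m$. The \emph{Boyd indices} of $E$ (see \cite[\textsection 2.b]{LT79}) are
\[
p_E=\sup_{m\geq2}\frac{\log m}{\log u_m},\qquad q_E=\inf_{m\geq2}\frac{\log m}{\log l_m}.
\]
Since $D_{mn}=D_mD_n$, we have $u_{mn}\leq u_mu_n$ and $l_{mn}\geq l_ml_n$. This gives all we need to know about the indices:
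\begin{itemize}
\item if $p_E=1$ then $u_m=m$ for all $m$, and otherwise $\inf_mu_m/m=0$;
\item if $q_E=\infty$ then $l_m=1$ for all $m$, and otherwise $\sup_ml_m=\infty$.
\end{itemize}

The next estimate is a quantitative case of Boyd's interpolation theorem \cite{Boy69}. A direct proof is given in the Appendix.

\begin{lem}\label{l:interpolation}
Let $T$ be a matrix with $\|T\|_1,\|T\|_\infty<\infty$. For all $m,n\in\mbN$,
\[
\|T\|_E\leq\frac{u_m}{m}\,\|T\|_1+u_m\sqrt n\,\|T\|_2+\frac1{l_n}\,\|T\|_\infty .
\]
\end{lem}

Finally, let $\varphi(k)=\|\one_{[1,k]}\|$. By the dominance principle, $\varphi(k)$ is non-decreasing, $\varphi(k)/k$ is non-increasing, and
\begin{equation}\label{eq:phi}
\frac{\varphi(k)}{k}\sum_{i\leq k}x^*_i\leq\|x\|\qquad\text{for }x\in c_{00}.
\end{equation}
Hence $\varphi(k)/k\to0$ unless the norm is equivalent to that of $\ell^1$. Also $\varphi(k)\to\infty$ unless the norm is equivalent to that of $\ell^\infty$.

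\begin{lem}\label{l:one-line}
Suppose $T$ has a single non-zero line $v$, with $\sum_i|v_i|\leq2$ and $\sup_i|v_i|\leq2/k$. If $v$ is a column, then $\|T\|_E\leq2\varphi(k)/k$. If $v$ is a row, then $\|T\|_E\leq2/\varphi(k)$.
\end{lem}
\begin{proof}
We have $v\prec\frac2k\one_{[1,k]}$, which gives the first bound. For the second, note that $|\sum_jv_jx_j|\leq\frac2k\sum_{i\leq k}x_i^*$ and apply \eqref{eq:phi}.
\end{proof}

\subsection{Rounding sums of rank one operators}

This is the only deep result that we use.

\begin{theorem}[{\cite[Thm.~1.4]{KLS20}}]\label{t:KLS}
Let $\xi_1,\dots,\xi_n$ be independent real random variables, each taking finitely many values, and let $w_1,\dots,w_n\in\mbC^d$. Put $\sigma^2=\big\|\sum_s\Var(\xi_s)(w_sw_s^*)^2\big\|_2$. Then, with positive probability,
\[
\Big\|\sum_s(\xi_s-\mbE\xi_s)\,w_sw_s^*\Big\|_2\leq4\sigma .
\]
\end{theorem}

Matrix concentration inequalities give a similar bound with an extra factor of order $\sqrt{\log d}$. That would be of no use here, because we will let $d$ tend to infinity.

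\section{Matrices with diffuse lines}\label{s:obstructions}

Fix a symmetric sequence space $E$. As in the negative result of \cite[\textsection 2]{HI22}, we find a vector on which the approximation fails by averaging over a finite family of candidates.

\begin{theorem}\label{t:lower}
Let $A\in\mcS$ and $B\in\mcC_k$. Then
\[
\|A-B\|_E\geq\frac{u_k}{k}\,\limsup_{j}\delta_k(A^j)
\qquad\text{and}\qquad
\|A-B\|_E\geq\frac1{l_k}\,\limsup_{i}\delta_k(A_i).
\]
Moreover, $\|A-B\|_1\geq\sup_j\delta_k(A^j)$ and $\|A-B\|_\infty\geq\sup_i\delta_k(A_i)$.
\end{theorem}
\begin{proof}
Let $T=B-A$. If $S$ is a set of $k$ indices containing the support of the column $B^j$, then
\begin{equation}\label{eq:defect}
\sum_{i\in S}t_{ij}=1-\sum_{i\in S}a_{ij}\geq\delta_k(A^j).
\end{equation}
The same holds for rows. This proves the last assertion.

Now let $0<\epsilon<\limsup_j\delta_k(A^j)$. Each row of $B$ has finite support. So we can choose recursively distinct indices $j_1,j_2,\dots$ and pairwise disjoint sets $S_1,S_2,\dots$ of size $k$, such that $\delta_k(A^{j_b})>\epsilon$ and $S_b$ contains the support of $B^{j_b}$. By \eqref{eq:defect}, the numbers $\lambda_b\coloneqq\sum_{i\in S_b}t_{ij_b}$ are greater than $\epsilon$.

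Take $x$ supported in $[1,n]$. For $s\in\{\pm1\}^n$ define
\[
x^s=\sum_{b\leq n}s_bx_be_{j_b},\qquad
Q_sy=\sum_{b\leq n}s_b\Big(\frac1k\sum_{i\in S_b}y_i\Big)\one_{S_b}.
\]
Then $\|x^s\|=\|x\|$ and $\|Q_sy\|\leq\|y\|$. When we average $Q_sTx^s$ over $s$, the terms involving two different values of $b$ cancel. What remains is
\[
\frac1k\sum_{b\leq n}\lambda_bx_b\one_{S_b},
\]
whose norm is at least $\epsilon\|D_kx\|/k$. Thus $\|T\|_E\|x\|\geq\epsilon\|D_kx\|/k$ for all $x\in c_{00}$, and the first inequality follows.

For the second, let $0<\epsilon<\limsup_i\delta_k(A_i)$. In the same way, choose distinct indices $i_b$ and disjoint sets $S_b$ of size $k$ with $\lambda_b\coloneqq\sum_{j\in S_b}t_{i_bj}>\epsilon$. This time put
\[
x^s=\sum_{b\leq n}s_bx_b\one_{S_b},\qquad Q_sy=\sum_{b\leq n}s_by_{i_b}e_b .
\]
Now $\|x^s\|=\|D_kx\|$, and the average of $Q_sTx^s$ is $\sum_b\lambda_bx_be_b$. Hence $\|T\|_E\|D_kx\|\geq\epsilon\|x\|$ for all $x\in c_{00}$, as required.
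\end{proof}

\begin{cor}\label{c:necessary}
Let $A$ be in the norm closure of $\mcC$ on $E$. If $p_E=1$, its columns are tight, and if $q_E=\infty$, its rows are tight. If $E=\ell^1$, its columns are uniformly tight, and if $E=\ell^\infty$, its rows are uniformly tight.
\end{cor}
\begin{proof}
Apply Theorem~\ref{t:lower}, recalling that $u_k/k=1$ when $p_E=1$ and that $l_k=1$ when $q_E=\infty$.
\end{proof}

\begin{rem}\label{r:J}
For the matrix $J$ of the introduction, both upper limits in Theorem~\ref{t:lower} equal $1$. So $J$ has distance at least $1$ from $\mcC$ if $p_E=1$ or $q_E=\infty$. On $\ell^p$ we have $u_k=l_k=k^{1/p}$, and therefore
\[
\|J-B\|_p\geq k^{-\min(1/p,\,1-1/p)}\qquad\text{for all }B\in\mcC_k .
\]
\end{rem}

A similar average shows that the results of the next section depend on the measure being atomic. The following observation is probably folklore.

\begin{prop}\label{p:nonatomic}
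Let $\tau(x)=2x\bmod 1$, and let $V$ be the doubly stochastic operator $f\mapsto f\circ\tau$ on $L^p[0,1]$. Then $V$ has distance at least $1/2$ from every convex combination of operators $f\mapsto f\circ\sigma$, with $\sigma$ a measure-preserving bijection.
\end{prop}
\begin{proof}
Let $Bf=\sum_s\lambda_s\,f\circ\sigma_s$ be such a combination. Let $f$ take independent random signs on the dyadic intervals of length $2^{-n}$. The expectation of $\int(Vf-Bf)Vf$ is $1-\sum_s\lambda_s\mu(X_{s,n})$, where $\mu$ is Lebesgue measure and $X_{s,n}$ is the set of $x$ such that $\tau(x)$ and $\sigma_s(x)$ lie in the same interval. As $n\to\infty$, these sets decrease to $\{\tau=\sigma_s\}$. The latter cannot contain both $x$ and $x+1/2$, so its measure is at most $1/2$. Since $|f|=|Vf|=1$, the result follows.
\end{proof}

\section{Approximating substochastic matrices by permutations}\label{s:positive}

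A $k$-bounded matrix need not lie below any $k$-regular one. For example, if $\tau$ is an injection that is not onto, then $k$ times its matrix has deficient rows but no deficient column. Following the idea of \cite[Prop.~3.6]{HI22}, we make room by cutting infinitely many edges, in such a way that no line loses more than one. We then fill all the deficiencies with a forest, which has small norm on $\ell^2$ however large the deficiencies are.

\begin{lem}\label{l:completion}
Let $N$ be an infinite $k$-bounded matrix, $k\geq1$. There are matrices $M$ and $F$, with entries in $\{0,1\}$, such that:
\begin{enumerate}
\item $M$ is $1$-bounded and $M\leq N$ entrywise;
\item $N-M+F$ is $k$-regular;
\item $\|F\|_2\leq2\sqrt k$.
\end{enumerate}
\end{lem}
\begin{proof}
If $N$ has finitely many non-zero entries, let $M=0$. Otherwise, as each line has finitely many non-zero entries, we can pick infinitely many of them with no two in the same line. Let $M$ have a $1$ at these positions and $0$ elsewhere. In both cases, $N-M$ has infinitely many deficient rows and infinitely many deficient columns.

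Enumerate all the lines in a single sequence. Starting from $N-M$, we treat the lines in this order, adding $1$ to finitely many entries at each step. Call a line \emph{untouched} if it has not been treated and none of its entries has been increased. At any moment, all but finitely many lines are untouched.

Suppose the next line is a row $i$, with current deficiency $d$. Choose $d$ distinct columns $j$ that are untouched and deficient, and add $1$ to each of the corresponding entries $(i,j)$. If the next line is a column, do the same with rows and columns exchanged. Let $F$ be the total of all the additions.

No line sum ever exceeds $k$. A line has sum $k$ just after it is treated, and it is never changed again. So (2) holds. An entry is increased only when one of its two lines is untouched, so this happens at most once, and $F$ has entries in $\{0,1\}$.

Write $F=F'+F''$, where $F'$ collects the additions made while treating rows. A column receives such an addition only while it is untouched, so $\|F'\|_1\leq1$. Also $\|F'\|_\infty\leq k$. By \eqref{eq:RT}, $\|F'\|_2\leq\sqrt k$. The same bound holds for $F''$ by symmetry, which gives (3).
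\end{proof}

\begin{rem}
Take for $N$ the matrix with entries $k$ at the positions $(\tau(j),j)$, where $\tau\colon\mbN\to\mbN$ is injective. These entries of $N-M+F$ are at least $k-1$. By Theorem~\ref{t:konig} we obtain $k$ permutations, at most one of which differs from $\tau$ at any given point. This is the statement of Hanson and Ibarluc\'ia for a countable set.
\end{rem}

To apply the lemma we must first round $kA$ to an integer matrix. For later use we allow a matrix $\omega$ of \emph{phases}, that is, of scalars of modulus one. For the results stated in the introduction, take all phases equal to $1$.

\begin{lem}\label{l:rounding}
Let $A$ be a finite square or infinite doubly substochastic matrix, let $\omega$ be a matrix of phases of the same size, and let $k\geq1$. There is a matrix $N$ with non-negative integer entries such that
\[
\|\omega\circ(N-kA)\|_2\leq8\sqrt k
\]
and all line sums of $N$ are at most $k+8\sqrt k$. If $A$ is finite, each line sum of $N$ is within $8\sqrt k$ of the corresponding line sum of $kA$.
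\end{lem}
\begin{proof}
Suppose first that $A$ has size $n\times n$. Put $w_{ij}=(e_i,\overline{\omega_{ij}}\,e_j)\in\mbC^n\oplus\mbC^n$. For a real matrix $X$, let
\[
\Lambda(X)\coloneqq\sum_{i,j}x_{ij}\,w_{ij}w_{ij}^*=
\begin{pmatrix}X'&\omega\circ X\\(\omega\circ X)^*&X''\end{pmatrix},
\]
where $X'$ and $X''$ are the diagonal matrices of the row sums and of the column sums of $X$. The quadratic form of $\Lambda(A)$ at $(y,z)$ is
\[
\sum_{i,j}a_{ij}|y_i+\omega_{ij}z_j|^2\leq2\sum_i|y_i|^2+2\sum_j|z_j|^2,
\]
so $0\leq\Lambda(A)\leq2I$.

Let the $\xi_{ij}$ be independent random variables with values in $\{\lfloor ka_{ij}\rfloor,\lceil ka_{ij}\rceil\}$ and mean $ka_{ij}$. The variance of $\xi_{ij}$ is at most the fractional part of $ka_{ij}$, hence at most $ka_{ij}$. Since $(w_{ij}w_{ij}^*)^2=2w_{ij}w_{ij}^*$, we get
\[
0\leq\sum_{i,j}\Var(\xi_{ij})(w_{ij}w_{ij}^*)^2\leq2k\Lambda(A)\leq4kI .
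\]
By Theorem~\ref{t:KLS}, some outcome $N$ of $(\xi_{ij})$ satisfies $\|\Lambda(N-kA)\|_2\leq8\sqrt k$. The upper right block gives the norm estimate, and the diagonal entries give the estimates on line sums.

If $A$ is infinite, apply the finite case to its upper left $n\times n$ corners, obtaining matrices $N^{(n)}$. Each entry takes at most two values as $n$ varies. So there is a subsequence along which every entry is eventually constant. Let $N$ be the limit. Every finite corner of $N$ is a corner of some $N^{(n)}$, and therefore satisfies the norm estimate and the upper bound on line sums. The same is then true of $N$.
\end{proof}

\begin{theorem}\label{t:main}
Let $A\in\mcS$, let $\omega$ be a matrix of phases, and let $k\geq1$. There are permutation matrices $P_1,\dots,P_k$ whose average $B$ satisfies
\[
\|\omega\circ(A-B)\|_p\leq19\,k^{-\min(1/p,\,1-1/p)}\qquad\text{for all }1<p<\infty.
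\]
\end{theorem}
\begin{proof}
Take $N$ from Lemma~\ref{l:rounding}, and let $m=\lfloor8\sqrt k\rfloor$. Then $N$ is $(k+m)$-bounded. By Theorem~\ref{t:konig}, we can write $N=N'+N''$ with $N'$ $k$-bounded and $N''$ $m$-bounded. Apply Lemma~\ref{l:completion} to $N'$, and let $R=N'-M+F$. By Theorem~\ref{t:konig} again, $B\coloneqq R/k$ is an average of $k$ permutation matrices. We have
\[
R-kA=(N-kA)-N''-M+F .
\]
If $X$ has non-negative entries, then $\|\omega\circ X\|_2\leq\|X\|_2$. By \eqref{eq:RT}, $\|N''\|_2\leq m$ and $\|M\|_2\leq1$. Therefore
\[
\|\omega\circ(R-kA)\|_2\leq8\sqrt k+8\sqrt k+1+2\sqrt k\leq19\sqrt k .
\]
This is the case $p=2$. The norms of $\omega\circ(A-B)$ on $\ell^1$ and $\ell^\infty$ are at most $2$, so the other cases follow from \eqref{eq:RT}.
\end{proof}

By Remark~\ref{r:J}, the estimate is optimal up to the value of the constant. We conclude:

\begin{cor}
For $1<p<\infty$, the norm closure of $\mcC$ on $\ell^p$ is $\mcS$.
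\end{cor}

\begin{rem}
For finite matrices, a count replaces Lemma~\ref{l:completion}. If $A$ is an $n\times n$ doubly stochastic matrix, then all deficiencies of the matrix $N'$ above are at most $2m$. The row deficiencies and the column deficiencies have the same total, so some $2m$-bounded matrix completes $N'$ to a $k$-regular one. Hence $A$ is within $32/\sqrt k$ of an average of $k$ permutation matrices in the spectral norm, whatever the value of $n$.
\end{rem}

We turn to the spaces with a trivial Boyd index. Here it is enough to round down.

\begin{lem}\label{l:floor}
Let $A\in\mcS$. For every $k$ there is $B_k\in\mcC_k$ with the following properties. All entries of $A-B_k$ have modulus at most $2/k$. For every line $L$ of $A$ and every $r$, the corresponding line of $|A-B_k|$ has sum at most $2\delta_r(L)+2(r+1)/k$.
\end{lem}
\begin{proof}
The matrix $N=(\lfloor ka_{ij}\rfloor)$ is $k$-bounded. Apply Lemma~\ref{l:completion}, and put $B_k=(N-M+F)/k$. Then $B_k\in\mcC_k$ and
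\[
k(A-B_k)=(kA-N)+M-F .
\]
The three matrices on the right have entries in $[0,1]$, which gives the first property.

Let $d$ be the deficiency of the line of $N$ corresponding to $L$. Considering only the $r$ largest entries of $L$, we see that $d\leq k\delta_r(L)+r$. Along this line, $kA-N$ has sum at most $d$, $M$ has sum at most $1$, and $F$ has sum at most $d+1$. The second property follows.
\end{proof}

Together with Theorem~\ref{t:lower}, this settles the two endpoint spaces, and also identifies the closure in Isbell's norm.

\begin{theorem}\label{t:endpoints}
The closure of $\mcC$ for $\|\cdot\|_1$ (resp.\ $\|\cdot\|_\infty$) is the set of matrices in $\mcS$ with uniformly tight columns (resp.\ rows). The closure for $\max(\|\cdot\|_1,\|\cdot\|_\infty)$ is the intersection of these two sets.
\end{theorem}
\begin{proof}
The conditions are necessary by Corollary~\ref{c:necessary}. If the columns of $A$ are uniformly tight, then $\|A-B_k\|_1\to0$ by Lemma~\ref{l:floor}. If its rows are uniformly tight, then $\|A-B_k\|_\infty\to0$, for the same matrices $B_k$.
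\end{proof}

Equivalent norms on $c_{00}$ give equivalent operator norms. So the next theorem covers all the remaining spaces.

\begin{theorem}\label{t:classification}
Let $E$ be a symmetric sequence space whose norm is equivalent neither to that of $\ell^1$ nor to that of $\ell^\infty$. A matrix $A$ is in the norm closure of $\mcC$ on $E$ if and only if $A\in\mcS$ and both of the following hold:
\begin{enumerate}
\item $p_E>1$, or the columns of $A$ are tight;
\item $q_E<\infty$, or the rows of $A$ are tight.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity is Corollary~\ref{c:necessary}. For sufficiency, fix $\eta>0$. If $p_E>1$, choose $m$ with $2u_m/m\leq\eta$; otherwise let $m=1$. If $q_E<\infty$, choose $n$ with $2/l_n\leq\eta$; otherwise let $n=1$. Then choose $0<\epsilon\leq\eta$ such that $u_m\sqrt{2n\epsilon}\leq\eta$.

Call a matrix $T$ \emph{small} if it satisfies the following conditions:
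\begin{itemize}
\item $\|T\|_1\leq2$, $\|T\|_\infty\leq2$ and $\|T\|_2\leq\sqrt{2\epsilon}$;
\item $\|T\|_1\leq\epsilon$ in case $p_E=1$;
\item $\|T\|_\infty\leq\epsilon$ in case $q_E=\infty$.
\end{itemize}
For a small matrix, each of the three terms in Lemma~\ref{l:interpolation} is at most $\eta$, so $\|T\|_E\leq3\eta$.

If $p_E>1$ and $q_E<\infty$, then Theorem~\ref{t:main} provides $B\in\mcC$ such that $A-B$ is small, and we are done. Suppose then that $p_E=1$ or $q_E=\infty$. Call the columns \emph{critical} if $p_E=1$, and the rows \emph{critical} if $q_E=\infty$. By (1) and (2), there are $r$ and a finite set $X$ of lines such that $\delta_r(L)\leq\epsilon/4$ for every critical line $L\notin X$.

Take $B_k$ from Lemma~\ref{l:floor}, with $k\geq4(r+1)/\epsilon$. Let $T_k$ be obtained from $A-B_k$ by replacing the lines in $X$ with zeros. Every line of $|T_k|$ has sum at most $2$, and every critical line has sum at most $\epsilon$. In particular, one of $\|T_k\|_1$ and $\|T_k\|_\infty$ is at most $\epsilon$, so $\|T_k\|_2\leq\sqrt{2\epsilon}$ by \eqref{eq:RT}. Thus $T_k$ is small.

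The remainder $A-B_k-T_k$ is a sum of $|X|$ matrices, each supported on one line, to which Lemma~\ref{l:one-line} applies. Therefore
\[
\|A-B_k\|_E\leq3\eta+2|X|\max\Big(\frac{\varphi(k)}k,\frac1{\varphi(k)}\Big).
\]
The set $X$ does not depend on $k$, and by our hypothesis on $E$ the last term tends to $0$ as $k\to\infty$. Since $\eta$ was arbitrary, the proof is complete.
\end{proof}

\begin{cor}
For any symmetric sequence space $E$, the following are equivalent:
\begin{enumerate}
\item the norm closure of $\mcC$ on $E$ contains $\mcD$;
\item the norm closure of $\mcC$ on $E$ is $\mcS$;
\item $1<p_E\leq q_E<\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
Under (3) we have $\inf_m\varphi(m)/m\leq\inf_mu_m/m=0$ and $\sup_m\varphi(m)\geq\sup_ml_m=\infty$. So Theorem~\ref{t:classification} applies and gives (2). Clearly (2) implies (1), and (1) implies (3) by Remark~\ref{r:J}.
\end{proof}

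We record three further consequences of Theorem~\ref{t:main}. The first gives the Birkhoff--von Neumann theorem in its literal form, for a norm that controls both the operator norm and the $\ell^1$ norm of each line. The second is an analog for $\ell^p$ of the Russo--Dye theorem \cite{RD66}.

\begin{cor}\
\begin{enumerate}
\item The closure of $\mcC$ for the norm $\|T\|_2+\sum_i2^{-i}\big(\|T_i\|_{\ell^1}+\|T^i\|_{\ell^1}\big)$ is exactly $\mcD$.
\item For $1<p<\infty$, $p\neq2$, the norm-closed convex hull of the group of surjective linear isometries of $\ell^p$ is $\{T:|T|\in\mcS\}$.
\item The C*-algebra generated by the permutation matrices on $\ell^2$ contains every matrix $T$ with $\|T\|_1,\|T\|_\infty<\infty$.
\end{enumerate}
\end{cor}
\begin{proof}\
\begin{enumerate}[wide]
\item Entries and line sums are continuous for this norm, so $\mcD$ is closed. Given $A\in\mcD$, take $B_k\in\mcC$ with $\|A-B_k\|_2\to0$. Each line of $B_k$ is a probability vector converging entrywise to a probability vector, so it converges in $\ell^1$. Now use dominated convergence for the sum over $i$.

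\item The isometries are the matrices $\omega\circ P$, with $P$ a permutation matrix and $\omega$ a matrix of phases \cite{Lam58}. The set in the statement is convex and closed, and it contains them. Conversely, write $T=\omega\circ|T|$ and apply Theorem~\ref{t:main}.

\item Such a matrix is a linear combination of four elements of $\mcS$.\qedhere
\end{enumerate}
\end{proof}

By the last item, this C*-algebra coincides with the one studied by Manuilov \cite{Man19}, the closure of the bounded operators with a uniformly bounded number of non-zero entries in each line.

Our permutations may use positions at which $A$ vanishes, and our rounding has no measurable counterpart. This leaves two natural questions.

\begin{question}\
\begin{enumerate}
\item Is every finite doubly stochastic matrix within $O(1/\sqrt k)$, in the spectral norm and independently of its size, of an average of $k$ permutation matrices contained in its support?
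\item Which doubly stochastic operators on $L^2[0,1]$ are norm limits of convex combinations of operators induced by measure-preserving bijections?
\end{enumerate}
\end{question}

\section*{Appendix}

We prove Lemma~\ref{l:interpolation}. Let $x\in c_{00}$ and $t\in\mbN$, and put $h=\lfloor t/m\rfloor$. Rank the entries of $x$ by decreasing modulus, and split $x=x'+x''+x'''$. Here $x'$ carries the entries of rank at most $h$, $x''$ those of rank $h+1$ to $tn$, and $x'''$ the rest. Then
\[
\sum_{i\leq t}(Tx)^*_i\leq\|T\|_1\,\|x'\|_{\ell^1}+\|T\|_2\,\sqrt t\,\|x''\|_{\ell^2}+\|T\|_\infty\,t\,\|x'''\|_{\ell^\infty}.
\]

Define two non-increasing sequences by $y=D_mx^*$ and $z_i=x^*_{in}$. For $i\leq t$ we have $y_i\geq x^*_{h+1}$ and $z_i\geq x^*_{tn+1}$. Hence
\begin{align*}
\|x'\|_{\ell^1}&=\sum_{j\leq h}x_j^*\leq\frac1m\sum_{i\leq t}y_i,\\
\sqrt t\,\|x''\|_{\ell^2}&\leq t\sqrt n\,x^*_{h+1}\leq\sqrt n\sum_{i\leq t}y_i,\\
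t\,\|x'''\|_{\ell^\infty}&=t\,x^*_{tn+1}\leq\sum_{i\leq t}z_i .
\end{align*}
As $y$ and $z$ do not depend on $t$, we have shown that
\[
Tx\prec\Big(\frac{\|T\|_1}{m}+\sqrt n\,\|T\|_2\Big)\,y+\|T\|_\infty\,z .
\]
By definition, $\|y\|\leq u_m\|x\|$. Moreover $D_nz\leq x^*$ entrywise, so $l_n\|z\|\leq\|x\|$. The lemma now follows from the dominance principle.

\end{document}
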